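\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\PSL}{\mathrm{PSL}}

\title{The classification of vectorial dual-bent functions\\ beyond the Nyberg bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vectorial dual-bent functions $F:V_n\to V_s$, where $V_n$ is an $n$-dimensional vector space over $\F_p$ and $p$ is an odd prime, are a main source of partial difference sets. Wang and Fu studied them under the assumption that all components are weakly regular with the same sign, which forces the Nyberg bound $s\le n/2$. We determine what happens without this assumption. We prove that every vectorial dual-bent function with $s>n/2$ has $s=n$ and is equivalent to $x^2$ on $\F_{p^n}$. No regularity, homogeneity or degree hypothesis is needed. This follows from a dichotomy valid for all $n$ and $s$: either the Walsh values of the components at $0$ all have the same sign, or $V_s$ is a field in which these signs are given by the quadratic character and the duality permutation is $c\mapsto c^{-1}$. In particular, $s$ is odd whenever $n$ is odd. For weakly regular components we show that the second case forces $n=s$ or $n\ge 3s$, and we determine which preimage sets are partial difference sets. The proofs use congruences modulo $2$ and $4$ and the classification of finite $2$-transitive groups.
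\end{abstract}

\section{Introduction}

We fix an odd prime $p$ and put $\zeta=e^{2\pi\sqrt{-1}/p}$. The symbol $V_n$ stands for an $n$-dimensional $\F_p$-space with a non-degenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$, and $V_n^*=V_n\setminus\{0\}$. On a finite field the form is $\Tr(xy)$, with $\Tr$ the absolute trace. Let $\eta_1$ be the quadratic character of $\F_p$, and let $g=\sum_{t\in\F_p}\zeta^{t^2}$, so that $g^2=\eta_1(-1)p$.

A function $f:V_n\to\F_p$ is \emph{bent} if its Walsh transform
\[
W_f(a)=\sum_{x\in V_n}\zeta^{f(x)-\langle a,x\rangle}
\]
has absolute value $p^{n/2}$ everywhere. By \cite{KSW}, we then have
\begin{equation}\label{walsh}
W_f(a)=\nu_f(a)\,g^n\zeta^{f^*(a)},\qquad \nu_f(a)\in\{\pm1\},\quad f^*(a)\in\F_p .
\end{equation}
The function $f^*$ is the \emph{dual} of $f$, and $f$ is \emph{weakly regular} if $\nu_f$ is constant.

The components of $F:V_n\to V_s$ are the functions $F_c=\langle c,F\rangle$ with $c\in V_s^*$. If all of them are bent, $F$ is \emph{vectorial bent}; when also $s=n$, it is \emph{planar}. Following \c{C}e\c{s}melio\u{g}lu, Meidl and Pott \cite{CMP18}, $F$ is \emph{vectorial dual-bent} if there are a vectorial bent function $G:V_n\to V_s$ and a permutation $\sigma$ of $V_s^*$ with
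\[
(F_c)^*=G_{\sigma(c)}\qquad(c\in V_s^*).
\]
We call $G$ a \emph{vectorial dual} of $F$ and $\sigma$ the \emph{duality permutation}. Two functions $F,F'$ are \emph{equivalent} if $F'=A\circ F\circ L+b$ with linear bijections $A,L$ and a constant $b$.

Vectorial dual-bent functions were used to build partial difference sets in \cite{CM18,CMP21}. Wang and Fu \cite{WF} unified and extended these constructions. Their theorems on partial difference sets assume that $F$ is even and that all $\nu_{F_c}$ equal one constant. Later work also treats signs that follow a quadratic character \cite{WFWY} and components that are not weakly regular \cite{Pelen}. In those papers the form of the signs is a hypothesis or a feature of a construction. This leaves two basic questions: which signs can occur, and how large can $s$ be?

For $p=2$, vectorial bent functions satisfy Nyberg's bound $s\le n/2$ \cite{Nyberg}. For odd $p$ the bound survives when all components are weakly regular with the same sign \cite{Nyberg,CMP20}, but it fails in general. Every commutative semifield of odd order gives a planar function, there are non-quadratic planar functions \cite{CM97}, and projections of planar functions give every $s\le n$. Among planar functions, $x^2$ is known to be vectorial dual-bent \cite{CMP18}.

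In this paper we prove that $x^2$ is the only vectorial dual-bent function beyond the Nyberg bound (Theorem \ref{main}). The key step is Theorem \ref{dichotomy}, which answers the question about signs. To our knowledge both results are new, even for weakly regular components.

The proof rests on two observations. First, the signs in \eqref{walsh} disappear modulo $2$, and modulo $4$ certain sums depend only on the signs at $a=0$. This is what removes all regularity assumptions. Second, addition of components of $F$ and addition of components of $G$ generate a $2$-transitive group on $p^s+1$ points which preserves these signs. Two ingredients are borrowed. Forming a group from a translation group and one permutation is the standard construction in the theory of Moufang sets \cite{DW}. Using triple products of signs as an invariant of a $2$-transitive group comes from the theory of two-graphs \cite{Taylor}.

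Section 2 collects examples and known results. Section 3 proves the dichotomy, and Section 4 the classification. Section 5 treats partial difference sets, and Section 6 concludes.

\section{Preliminaries}

We write $q=p^s$. On $\F_q$, let $\psi(z)=\zeta^{\Tr(z)}$, let $\eta$ be the quadratic character with $\eta(0)=0$, and let $\mathfrak g=\sum_{t\in\F_q}\psi(t^2)$. We use the standard formulas \cite[Chapter 5]{LN} $\mathfrak g^2=\eta(-1)q$, $\sum_z\eta(z(1-z))=-\eta(-1)$, and
\begin{equation}\label{gauss}
\sum_{c}\eta(c)\psi(cz)=\eta(z)\mathfrak g,\qquad
\sum_{t}\psi(ct^2-rt)=\eta(c)\mathfrak g\,\psi\Big(-\frac{r^2}{4c}\Big)\quad(c\ne0).
\end{equation}

The following vectorial dual-bent functions will show that our bounds are attained.

(i) For even $n$ and any $s\le n/2$, the vectorial partial spread functions \cite{CMP18}. All their components are weakly regular with the same sign.

(ii) For $s\mid n$, the function $\Tr^n_s(x^2)$ from $\F_{p^n}$ to $\F_q$, where $\Tr^n_s$ is the relative trace \cite{CMP18}. Here $\sigma(c)=c^{-1}$, and $\nu_{F_c}$ is a constant multiple of $\eta(c)^{n/s}$.

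(iii) The functions of \cite[Theorem 1]{WF}, which have $\sigma(c)=c^{-1}$. They include non-quadratic functions, and functions whose components are not weakly regular.

Let $D\subseteq V_n^*$ with $D=-D$. Then $D$ is a \emph{partial difference set} if the number of ways to write $x\ne0$ as a difference of two elements of $D$ depends only on whether $x\in D$. Equivalently, $\chi_a(D)=\sum_{x\in D}\zeta^{\langle a,x\rangle}$ takes at most two values on $a\in V_n^*$ \cite{Ma}.

\begin{lemma}[Carlitz \cite{Carlitz}]\label{carlitz}
Let $\rho$ be a permutation of $\F_p$ fixing $0$ and $1$. If $\eta_1(\rho(x)-\rho(y))=\eta_1(x-y)$ for all $x,y$, then $\rho$ is the identity.
\end{lemma}

The next result depends on the classification of finite simple groups.

\begin{lemma}[{\cite[Chapter 7]{Cameron}}]\label{list}
A finite $2$-transitive group either has prime power degree or is almost simple. In the almost simple case, the socle and the degree are among the following, and the infinite families act in their standard way:
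\begin{itemize}
\item $A_d$, of degree $d$;
\item $\PSL_d(r)$, of degree $(r^d-1)/(r-1)$;
\item $\mathrm{Sp}_{2d}(2)$ with $d\ge3$, of degree $2^{d-1}(2^d\pm1)$;
\item $\mathrm{PSU}_3(r)$, or ${}^2G_2(r)$ with $r=3^e>3$, of degree $r^3+1$;
\item $\mathrm{Sz}(r)$ with $r$ even, of degree $r^2+1$;
\item $\PSL_2(8)$, of degree $28$;
\item finitely many groups of degree $11$, $12$, $15$, $22$, $23$, $24$, $176$ or $276$.
\end{itemize}
\end{lemma}

All congruences below are in the ring $\mathbb Z[\zeta]$. Pairing $t$ with $-t$ gives $g\equiv\mathfrak g\equiv1\pmod2$. The elements $p$, $g$ and $1-\zeta^k$ $(k\in\F_p^*)$ divide $p$, so they are units modulo $4$. In particular, distinct powers of $\zeta$ are incongruent modulo $2$. By \eqref{walsh}, every bent function satisfies
\begin{equation}\label{mod2}
W_f(a)\equiv\zeta^{f^*(a)}\pmod 2 .
\end{equation}

\section{The signs of vectorial dual-bent functions}

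We begin with two elementary lemmas. Parts of the first are known; we prove it for completeness.

\begin{lemma}\label{basic}
Let $f:V_n\to\F_p$ be bent.
\begin{enumerate}
\item[(a)] $\sum_a\zeta^{f^*(a)+\langle a,x\rangle}\equiv\zeta^{f(x)}\pmod2$. If $f^*$ is bent, then $f^{**}(x)=f(-x)$.
\item[(b)] For $t\in\F_p^*$, we have $(tf)^*(ta)=tf^*(a)$ and $\nu_{tf}(ta)=\eta_1(t)^n\nu_f(a)$.
\item[(c)] If $f$ is even, then $f^*$ and $\nu_f$ are even, and $f^*(0)=f(0)$.
\item[(d)] The function $f$ is not odd.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Reduce $\sum_aW_f(a)\zeta^{\langle a,x\rangle}=p^n\zeta^{f(x)}$ modulo $2$. The resulting sum is $W_{f^*}(-x)$, so the second claim follows from \eqref{mod2}.

(b) The automorphism $\zeta\mapsto\zeta^t$ sends $W_f(a)$ to $W_{tf}(ta)$ and $g$ to $\eta_1(t)g$.

(c) We have $W_f(-a)=W_f(a)$. Pairing $x$ with $-x$ gives $W_f(0)\equiv\zeta^{f(0)}\pmod2$.

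(d) If $f(-x)=-f(x)$ for all $x$, then $W_f(a)=W_{-f}(-a)$. By (b), $f^*=-f^*$, so $f^*=0$. Then (a) gives $\zeta^{f(x)}\equiv0\pmod2$ for $x\neq0$, which is false.
\end{proof}

\begin{lemma}\label{mod4}
If $h:V_n\to\F_p$ and $e:V_n\to\{\pm1\}$ are even functions, then
\[
\sum_ae(a)\zeta^{h(a)}\equiv e(0)\sum_a\zeta^{h(a)}\pmod4 .
\]
\end{lemma}
\begin{proof}
The difference of the two sides is the sum of $2(e(a)-e(0))\zeta^{h(a)}$ over the pairs $\{a,-a\}$ with $a\ne0$. Each factor $e(a)-e(0)$ is even.
\end{proof}

\begin{proposition}\label{even}
Let $F$ be vectorial dual-bent with vectorial dual $G$ and duality permutation $\sigma$. Then $F$ and $G$ are even. Moreover, $F-F(0)$ is vectorial dual-bent with vectorial dual $G-G(0)$ and the same $\sigma$.
\end{proposition}
\begin{proof}
Lemma \ref{basic}(b) with $t=-1$ gives $G_{\sigma(c)}(-a)=-G_{\sigma(-c)}(a)$. Hence
\[
G_{\sigma(c)}(a)-G_{\sigma(c)}(-a)=\langle\sigma(c)+\sigma(-c),G(a)\rangle .
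\]
The left side is an odd function of $a$, so it is not bent. Therefore $\sigma(c)+\sigma(-c)=0$, and $G$ is even. By Lemma \ref{basic}(a) and (c), $F_c(x)=(G_{\sigma(c)})^*(-x)$ is even and $G_{\sigma(c)}(0)=F_c(0)$. The last assertion follows.
\end{proof}

\emph{From now on we normalize $F(0)=G(0)=0$.} Put
\[
\nu_c=\nu_{F_c}(0),\qquad \nu^*_d=\nu_{G_d}(0),\qquad\theta=\eta_1(-1)^n .
\]
Then $W_{F_c}(0)=\nu_cg^n$, $W_{G_d}(0)=\nu_d^*g^n$ and $g^{2n}=\theta p^n$. Lemma \ref{basic}(b) gives $\nu_{-c}=\theta\nu_c$ and $\nu^*_{-d}=\theta\nu^*_d$.

\begin{proposition}\label{signs}
For distinct $c,c'\in V_s^*$,
\begin{equation}\label{key}
\nu^*_{\sigma(c)}=\theta\nu_c,\qquad \nu^*_{\sigma(c)-\sigma(c')}=\nu_c\,\nu_{c'}\,\nu_{c-c'} .
\end{equation}
\end{proposition}
\begin{proof}
The functions $\nu_{F_c}$ and $G_d$ are even, so Lemma \ref{mod4} applies. First,
\[
p^n=\sum_aW_{F_c}(a)=g^n\sum_a\nu_{F_c}(a)\zeta^{G_{\sigma(c)}(a)}\equiv\nu_c\nu^*_{\sigma(c)}\theta p^n\pmod4 .
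\]
Second, by Parseval's identity,
\begin{align*}
\nu_{c-c'}g^n=W_{F_{c-c'}}(0)&=p^{-n}\sum_aW_{F_c}(a)\overline{W_{F_{c'}}(a)}\\
&=\sum_a\nu_{F_c}(a)\nu_{F_{c'}}(a)\zeta^{G_{\sigma(c)-\sigma(c')}(a)}
\equiv\nu_c\nu_{c'}\nu^*_{\sigma(c)-\sigma(c')}g^n\pmod4 .
\end{align*}
Since $p$ and $g$ are units modulo $4$ and $1\not\equiv-1\pmod 4$, both identities follow.
\end{proof}

We next turn \eqref{key} into a group action. Let $\Omega=V_s\cup\{\infty\}$, and extend $\sigma$ to $\Omega$ by $\sigma(0)=\infty$ and $\sigma(\infty)=0$. Let $N_+$ be the group of translations of $V_s$, acting on $\Omega$ and fixing $\infty$. Put
\[
N_-=\sigma^{-1}N_+\sigma,\qquad \Gamma=\langle N_+,N_-\rangle .
\]
The group $N_-$ fixes $0$ and is regular on the other points. Hence $\Gamma$ is $2$-transitive.

\begin{proposition}\label{invariant}
There is a $\Gamma$-invariant function $\tau$ on ordered triples of distinct points of $\Omega$ such that $\tau(\infty,c,0)=\theta\nu_c$ for all $c\in V_s^*$.
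\end{proposition}
\begin{proof}
For distinct $c,c'\in V_s$, put $S(c,c')=\nu_{c-c'}$, $S(\infty,c)=1$ and $S(c,\infty)=\theta$. Then $S(y,x)=\theta S(x,y)$ for all distinct $x,y\in\Omega$. Let
\[
\tau(x,y,z)=S(x,y)S(y,z)S(z,x).
\]
Clearly $\tau(\infty,c,0)=\theta\nu_c$. Define $S^*$ and $\tau^*$ in the same way from $\nu^*$. Both $\tau$ and $\tau^*$ are invariant under $N_+$.

Put $b(c)=\nu_c$ for $c\in V_s^*$, $b(0)=\theta$ and $b(\infty)=1$. We claim that
\[
S^*(\sigma(x),\sigma(y))=b(x)b(y)S(x,y).
\]
For $x,y\in V_s^*$ this is the second identity in \eqref{key}. For $(x,y)=(c,\infty)$ with $c\in V_s^*$ it is the first. For $(c,0)$ and $(\infty,0)$ both sides equal $\theta$. The other cases follow by exchanging $x$ and $y$.

Thus $\tau(x,y,z)=\tau^*(\sigma(x),\sigma(y),\sigma(z))$, and $\tau$ is also invariant under $N_-$.
\end{proof}

\begin{lemma}\label{group}
Let $s\ge2$. Let $H$ be a $2$-transitive but not $3$-transitive group of degree $q+1$. Suppose that $H$ has an elementary abelian subgroup $N$ which fixes a point and is regular on the other points. Then the points can be identified with $\F_q\cup\{\infty\}$ so that $\PSL_2(q)\le H\le\mathrm{P\Gamma L}_2(q)$. Every such subgroup $N$ is the Sylow $p$-subgroup of $\PSL_2(q)$ with the same fixed point.
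\end{lemma}
\begin{proof}
The even number $p^s+1$ is not a power of $2$. Indeed, it is $2$ modulo $4$ if $s$ is even, and it has the odd factor $(p^s+1)/(p+1)>1$ if $s$ is odd. So $H$ is almost simple. We go through Lemma \ref{list}, using that the degree minus one equals $p^s$ with $s\ge2$.

This condition excludes the Suzuki groups and the last item of the list. It excludes $\PSL_d(r)$ for $d\ge3$, because $r(1+r+\dots+r^{d-2})$ is a product of two coprime integers larger than $1$. The group $A_{q+1}$ is $3$-transitive.

For $\mathrm{Sp}_{2d}(2)$, the degree minus one is $(2^d+1)(2^{d-1}-1)$ or $(2^d-1)(2^{d-1}+1)$. In each product both factors exceed $1$ and their greatest common divisor divides $3$. So the smaller factor is $3$, which gives $d=3$ and $q=27$. The point stabilizer $\mathrm O_6^-(2)$ preserves a strongly regular graph with parameters $(27,10,1,5)$ and eigenvalues $10,1,-5$. This graph would be the Cayley graph of a $10$-subset $D$ of $N\cong\F_3^3$. All nonprincipal character values of $D$ would be odd, while $|D|$ is even. Fourier inversion modulo $2$ would then put every nonzero element of $N$ in $D$, a contradiction.

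Suppose the socle is $\mathrm{PSU}_3(r)$ or ${}^2G_2(r)$, with $r=p^e$ and $q=r^3$. The $p$-part of the order of the outer automorphism group is at most $e$. So $N$ meets a Sylow $p$-subgroup $P$ of the socle in at least $r^3/e>r^2$ elements. In the unitary case, $|Z(P)|=r$ and every noncentral element of $P$ has a centralizer of order $r^2$ in $P$. In the Ree case, the elements of $P$ of order at most $3$ form a subgroup of order $r^2$ \cite{Ward}. Both cases are therefore impossible. For the socle $\PSL_2(8)$, the Sylow $3$-subgroups of $\mathrm{P\Gamma L}_2(8)$ have order $27$ and contain elements of order $9$, so this case is impossible too.

Only $\PSL_2(q)$ in its natural action remains. We may assume that $N$ fixes $\infty$, so that $N\le\mathrm{A\Gamma L}_1(q)$. Let $T$ be the translation group. Then $|N\cap T|\ge q/s$. Suppose that $N\setminus T$ contains a map $x\mapsto\alpha x^\phi+\beta$. This map has order $p$, so the field automorphism $\phi$ has order $p$. The map commutes with translation by $t$ only if $\alpha t^\phi=t$, and this equation has at most $p^{s/p}$ solutions. Thus $q/s\le p^{s/3}$, which contradicts $p^{2s/3}>2^s>s$. Hence $N=T$.
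\end{proof}

\begin{theorem}\label{dichotomy}
Let $F:V_n\to V_s$ be vectorial dual-bent with $F(0)=0$. Then exactly one of the following holds.
\begin{enumerate}
\item[\rm(I)] The sign $\nu_c$ does not depend on $c$. In this case $n$ is even and $s\le n/2$.
\item[\rm(II)] After composing $F$ with a linear bijection $V_s\to\F_q$, and for a suitable vectorial dual $G:V_n\to\F_q$,
\[
(F_c)^*=G_{c^{-1}}\quad\text{and}\quad \nu_c=\nu_1\eta(c)\qquad\text{for all }c\in\F_q^* .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $\nu_c$ is constant. Then $n$ is even by Lemma \ref{basic}(b), and
\[
q\,|F^{-1}(0)|=p^n+\sum_{c\ne0}W_{F_c}(0)=p^{n/2}\big(p^{n/2}\pm(q-1)\big).
\]
The last factor is prime to $p$, so $s\le n/2$. For the rest of the proof, $\nu_c$ is not constant.

Let $s=1$. By Lemma \ref{basic}(b), $n$ is odd, $\nu_c=\nu_1\eta_1(c)$ and $\nu^*_d=\nu_1^*\eta_1(d)$. Put $\rho(0)=0$ and $\rho(x)=\sigma(1/x)$ for $x\ne0$. Then \eqref{key} reads
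\[
\eta_1(\rho(x)-\rho(y))=\theta\nu_1\nu_1^*\,\eta_1(x-y)\qquad(x,y\in\F_p).
\]
Lemma \ref{carlitz}, applied to $\rho/\rho(1)$, gives $\sigma(c)=\rho(1)/c$. Replacing $G$ by $\rho(1)G$, we obtain (II).

Let $s\ge2$. By Proposition \ref{invariant}, $\Gamma$ is not $3$-transitive. Lemma \ref{group} gives an identification $\iota:\Omega\to\F_q\cup\{\infty\}$, which we may choose with $\iota(0)=0$ and $\iota(\infty)=\infty$. Under $\iota$, the group $N_+$ consists of the translations of $x$, and $N_-$ consists of the translations of $1/x$.

Evaluating at $0$, we see that translation by $c\in V_s$ becomes $x\mapsto x+\iota(c)$. So $\iota$ is additive on $V_s$. For $d\in V_s$, the element $y\mapsto\sigma^{-1}(\sigma(y)+d)$ of $N_-$ becomes $1/x\mapsto1/x+\beta(d)$, where $\beta:V_s\to\F_q$ is an additive bijection. Evaluating at $\infty$ gives
\[
\beta(\sigma(c))=\iota(c)^{-1}\qquad(c\in V_s^*).
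\]
Define $\widetilde F,\widetilde G:V_n\to\F_q$ by $\Tr(\iota(c)\widetilde F)=F_c$ and $\Tr(\beta(d)\widetilde G)=G_d$. They arise from $F$ and $G$ by linear bijections of the range, and $(\widetilde F_c)^*=\widetilde G_{c^{-1}}$.

Finally, $\Gamma$ contains the maps $x\mapsto\lambda^2x$, which fix $0$ and $\infty$. By Proposition \ref{invariant}, $\nu_{\lambda^2c}=\nu_c$. As $\nu_c$ is not constant, it equals $\nu_1\eta(c)$.
\end{proof}

We say that $F$ has \emph{type} I or \emph{type} II accordingly.

\section{Vectorial dual-bent functions with large output dimension}

In this section, a function $F:V_n\to\F_q$ of type II is written as in Theorem \ref{dichotomy}. Put $\gamma=\nu_1g^n/\mathfrak g$, so that $W_{F_c}(0)=\gamma\mathfrak g\,\eta(c)$. By \eqref{key}, $W_{G_d}(0)=\theta\gamma\mathfrak g\,\eta(d)$. Fourier inversion on $\F_q$ and \eqref{gauss} give
\begin{equation}\label{fibres}
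|F^{-1}(i)|=p^{n-s}+\gamma\eta(i),\qquad |G^{-1}(i)|=p^{n-s}+\theta\gamma\eta(i)\qquad(i\in\F_q).
\end{equation}
Taking $i=0$ and $i=1$ shows that $\gamma$ is a rational integer. Comparing absolute values gives $\gamma^2=p^{n-s}$.

\begin{theorem}\label{dimension}
Let $F:V_n\to\F_q$ be a vectorial dual-bent function of type {\rm II}. Then $n\equiv s\pmod2$, and either $n=s$ or $n\ge2s$. If all components of $F$ are weakly regular, then either $n=s$ or $n\ge3s$.
\end{theorem}
\begin{proof}
Since $\gamma^2=p^{n-s}$ with $\gamma\in\mathbb Z$, we have $n\ge s$ and $n\equiv s\pmod 2$. Assume that $n>s$. For $x\in V_n$ and $i,j,c,c'\in\F_q$, put
\[
N_{ij}(x)=|\{y:F(y)=i,\ F(x-y)=j\}|,\qquad
U_{c,c'}(x)=\sum_y\psi\big(cF(y)+c'F(x-y)\big).
\]
Then
\begin{equation}\label{NU}
q^2N_{ij}(x)=\sum_{c,c'\in\F_q}\psi(-ci-c'j)\,U_{c,c'}(x).
\end{equation}
We have $U_{0,0}=p^n$ and $U_{c,0}=U_{0,c}=\gamma\mathfrak g\,\eta(c)$ for $c\ne0$. For $cc'\ne0$,
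\begin{equation}\label{conv}
p^nU_{c,c'}(x)=\sum_aW_{F_c}(a)W_{F_{c'}}(a)\zeta^{\langle a,x\rangle}.
\end{equation}

By \eqref{fibres} there is $x\ne0$ with $F(x)=0$. For $cc'\neq0$, equations \eqref{mod2} and \eqref{conv} give
\[
U_{c,c'}(x)\equiv\sum_a\psi\big((c^{-1}+c'^{-1})G(a)\big)\zeta^{\langle a,x\rangle}\pmod2 .
\]
If $c+c'=0$, the right side is $0$. Otherwise, by Lemma \ref{basic}(a), it is congruent to
\[
\psi\Big(\frac{cc'}{c+c'}F(x)\Big)=1 .
\]
Hence $U_{c,c'}(x)\equiv1\pmod 2$ for all $c,c'\in\F_q$, except that $U_{c,-c}(x)\equiv0$ for $c\ne0$. For $i\ne j$, equation \eqref{NU} now gives
\[
N_{ij}(x)\equiv-\sum_{c\ne0}\psi(c(j-i))=1\pmod2 .
\]
In particular $N_{ij}(x)\ge1$. Summing over $i\ne j$ yields $p^n\ge q(q-1)>p^{2s-1}$, so $n\ge2s$.

Now let all components be weakly regular, so that $W_{F_c}=\gamma\mathfrak g\,\eta(c)\psi(G/c)$. If $cc'(c+c')\ne0$, then
\[
W_{F_c}W_{F_{c'}}=\gamma\mathfrak g\,\eta(c+c')\,W_{F_{cc'/(c+c')}} .
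\]
By \eqref{conv},
\[
U_{c,c'}(x)=\gamma\mathfrak g\,\eta(c+c')\,\psi\Big(\frac{cc'}{c+c'}F(x)\Big)\qquad(c+c'\ne0),
\]
and this formula also holds when $cc'=0$. For $c\ne0$ the product $W_{F_c}W_{F_{-c}}$ is constant, so $U_{c,-c}(x)=0$ for $x\ne0$.

Choose $x$ with $m=F(x)\ne0$, and substitute $c=uz$, $c'=u(1-z)$ in \eqref{NU}. This gives
\begin{align*}
q^2N_{00}(x)&=p^n+\gamma\mathfrak g\sum_{z\in\F_q}\sum_{u\ne0}\eta(u)\psi\big(uz(1-z)m\big)\\
&=\gamma^2q+\gamma\mathfrak g^2\eta(m)\sum_z\eta(z(1-z))=q\gamma\big(\gamma-\eta(m)\big).
\end{align*}
Since $p\mid\gamma$, the factor $\gamma-\eta(m)$ is prime to $p$. Therefore $q\mid\gamma$, that is, $n-s\ge2s$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $F:V_n\to V_s$ be a vectorial dual-bent function with $s>n/2$. Then $s=n$, and $F$ is equivalent to the function $x\mapsto x^2$ on $\F_{p^n}$.
\end{theorem}
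\begin{proof}
By Proposition \ref{even} we may assume that $F(0)=0$. By Theorems \ref{dichotomy} and \ref{dimension}, $F$ has type II and $s=n$. Thus $\gamma=\pm1$ and $\theta=\eta(-1)$. Replacing $F$ and $G$ by $\omega F$ and $\omega^{-1}G$ for a non-square $\omega$ if necessary, we may assume that $\gamma=1$.

By \eqref{fibres}, both $F$ and $-4G$ take each value $i$ exactly $1+\eta(i)$ times. So there are bijections $t,r:V_n\to\F_q$, fixing $0$, with
\[
F(x)=t(x)^2,\qquad G(a)=-r(a)^2/4 .
\]
As $F$ is even, its fibres are the sets $\{x,-x\}$. For $c\neq0$, equations \eqref{mod2} and \eqref{gauss} give
\[
\sum_{x\in V_n}\psi(cF(x))\zeta^{-\langle a,x\rangle}\equiv\psi\Big(-\frac{r(a)^2}{4c}\Big)\equiv\sum_{z\in\F_q}\psi\big(cz^2-r(a)z\big)\pmod2 .
\]
The two outer sums are also equal for $c=0$. Fix $x\ne0$, multiply by $\psi(-cF(x))$, and sum over $c\in\F_q$. With $k=\langle a,x\rangle$ and $l=\Tr(r(a)t(x))$, we obtain $\zeta^k+\zeta^{-k}\equiv\zeta^l+\zeta^{-l}$, that is,
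\[
(\zeta^k-\zeta^l)(1-\zeta^{-k-l})\equiv0\pmod2 .
\]
Each factor is either zero or a unit modulo $2$. Hence $k=\pm l$. Since $r$ is surjective, it follows that
\begin{equation}\label{square}
\text{for each }u\in\F_q,\ \text{the function }\Tr(u\,t(x))^2\text{ is the square of a linear form in }x .
\end{equation}

Write $t(x)=\sum_it_i(x)b_i$ for an $\F_p$-basis $b_1,\dots,b_n$ of $\F_q$. By \eqref{square}, there are linear forms $x_i$ with $t_i^2=x_i^2$. Their only common zero is $0$, so they are coordinates on $V_n$.

For $i\ne j$, \eqref{square} also gives $(t_i+t_j)^2=\ell^2$ for a linear form $\ell$. This form vanishes whenever $x_i=x_j=0$, so $\ell=\alpha x_i+\beta x_j$. Evaluating at the coordinate vectors gives $\alpha^2=\beta^2=1$. Therefore $t_it_j=e_{ij}x_ix_j$ for a constant $e_{ij}$.

Let $w$ be the vector with all coordinates equal to $1$. Then $t_i(w)=\pm1$ and $e_{ij}=t_i(w)t_j(w)$. Consequently,
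\[
F(x)=\sum_{i,j}t_i(x)t_j(x)b_ib_j=\Big(\sum_it_i(w)\,x_i\,b_i\Big)^2 .
\]
The expression in parentheses is a linear bijection $V_n\to\F_q$.
\end{proof}

\begin{corollary}\label{planar}
A planar function is vectorial dual-bent only if it is equivalent to $x^2$. For even $n$, a vectorial dual-bent function $V_n\to V_s$ exists if and only if $s\le n/2$ or $s=n$.
\end{corollary}
\begin{proof}
Combine Theorem \ref{main} with examples (i) and (ii) of Section 2.
\end{proof}

\begin{corollary}\label{odd}
Let $n$ be odd, and let $F:V_n\to V_s$ be vectorial dual-bent with $F(0)=0$. Then $F$ has type {\rm II}, $s$ is odd, and $F(\lambda x)=\lambda^2F(x)$ for all $\lambda\in\F_p$. If the components are weakly regular, then $s=n$ or $s\le n/3$.
\end{corollary}
\begin{proof}
Type I requires even $n$, so Theorem \ref{dimension} applies. By Lemma \ref{basic}(a), $(G_d)^*=F_{d^{-1}}$. For $\lambda\ne0$, Lemma \ref{basic}(b) applied to $G_d$ gives $\Tr(F(\lambda x)/(\lambda d))=\lambda\Tr(F(x)/d)$ for all $d\ne0$. This is the stated homogeneity.
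\end{proof}

\begin{remark}
Example (ii) with $n=3s$ shows that the bound $n\ge3s$ is attained for every $s$. Functions of type II with $n>s$ need not be quadratic, as example (iii) shows.
\end{remark}

\begin{remark}
Wang and Fu \cite[Theorem 5]{WF} proved that a weakly regular vectorial dual-bent function $f:V_n\to\F_p$ with $f(0)=0$ is homogeneous of some degree $l$ with $\gcd(l-1,p-1)=1$. For odd $n$, Corollary \ref{odd} shows that one can always take $l=2$, and it does not need weak regularity. Proposition \ref{even} shows that the hypothesis $F(-x)=F(x)$ in \cite{WF} holds automatically.
\end{remark}

\section{Partial difference sets}

Let $F$ be vectorial dual-bent with $F(0)=0$, weakly regular components and $s<n$. Type I is the setting of \cite{CM18,CMP21,WF}. By Theorem \ref{dichotomy} there is only one other case, and we now settle it.

For $A\subseteq\F_q$ put $D_A^F=\{x\in V_n^*:F(x)\in A\}$. The complement of a partial difference set in $V_n^*$ is again one, so we may assume that $0\notin A$. Fix a non-square $\omega\in\F_q$. For $\lambda\in\{1,\omega\}$, put
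\[
B_\lambda=\{z\in\F_q:\lambda z^2\in A\}.
\]

\begin{theorem}\label{pds}
Let $F:V_n\to\F_q$ be of type {\rm II}, with weakly regular components and $s<n$. For $A\subseteq\F_q^*$, the set $D_A^F$ is a partial difference set if and only if the numbers
\[
\chi_r(B_1)\quad(r\in\F_q^*),\qquad-\chi_r(B_\omega)\quad(r\in\F_q^*),\qquad\tfrac12\big(|B_1|-|B_\omega|\big)
\]
take at most two distinct values in total.
\end{theorem}
\begin{proof}
All the sets involved are symmetric. For $a\ne0$, Fourier inversion on $\F_q$ gives
\[
\chi_a(D_A^F)=\frac{\gamma\mathfrak g}{q}\sum_{i\in A}\sum_{c\ne0}\eta(c)\,\psi\big(G(a)/c-ci\big).
\]
For $r\ne0$, the same computation for the function $\lambda z^2$, together with \eqref{gauss}, gives
\[
\chi_r(B_\lambda)=\frac{\eta(\lambda)\mathfrak g}{q}\sum_{i\in A}\sum_{c\ne0}\eta(c)\,\psi\Big(-\frac{r^2}{4\lambda c}-ci\Big).
\]
Thus $\chi_a(D_A^F)=\gamma\eta(\lambda)\chi_r(B_\lambda)$ if $G(a)=-r^2/(4\lambda)\ne0$. If $G(a)=0$, then
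\[
\chi_a(D_A^F)=\gamma\sum_{i\in A}\eta(i)=\tfrac\gamma2\big(|B_1|-|B_\omega|\big).
\]
Since $|\gamma|\ge3$, equation \eqref{fibres} shows that $G$ takes every value on $V_n^*$. The character criterion of Section 2 completes the proof.
\end{proof}

\begin{corollary}\label{necessary}
Let $F$ be vectorial dual-bent with $F(0)=0$, weakly regular components and $s<n$. Then $D^F_{\{0\}}$ is a partial difference set if and only if $F$ has type {\rm I}. If $F:V_n\to\F_q$ is of type {\rm II} as in Theorem \ref{dichotomy}, the preimages of the squares and of the non-squares of $\F_q^*$ are not partial difference sets.
\end{corollary}
\begin{proof}
In type I, $D^F_{\{0\}}$ is a partial difference set by \cite{CM18}; see \cite[Proposition 2(i)]{WF}. In type II, apply Theorem \ref{pds}. For $A=\F_q^*$ the values are $-1,1,0$. For the squares they are $-1,0,(q-1)/2$. For the non-squares they are $0,1,-(q-1)/2$.
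\end{proof}

\section{Conclusion}

We obtained the following results on vectorial dual-bent functions $F:V_n\to V_s$ in odd characteristic.

(1) Their signs at $0$ are either constant or given by the quadratic character of a field. In the second case the duality permutation is inversion (Theorem \ref{dichotomy}).

(2) Up to equivalence, $x^2$ is the only such function with $s>n/2$ (Theorem \ref{main}). This determines all possible $s$ for even $n$ (Corollary \ref{planar}). For odd $n$, the dimension $s$ must be odd (Corollary \ref{odd}).

(3) For weakly regular components, non-constant signs force $n=s$ or $n\ge3s$ (Theorem \ref{dimension}). In the latter range we determined which preimage sets are partial difference sets (Theorem \ref{pds}).

Two questions are not settled here. We have not excluded functions of type II with $2s\le n<3s$ whose components are not all weakly regular. We also have not determined for which pairs with $n\ge3s$ and $s\nmid n$ a function of type II exists.

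\end{document}
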